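# The rule b/c > k at fixed selection strength, and takeover for planar voter model perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohtsuki, Hauert, Lieberman and Nowak predicted that death-birth updating on a large $k$-regular graph favours cooperation when $b/c>k$. We prove this on every regular graph, in a range of selection strengths independent of both the population size and the degree. We also show that cooperators can win on every regular graph under strong selection, with fitness ratios up to three. On $\mathbb Z^2$ we prove a takeover theorem for reflection-symmetric finite-range perturbations of the voter model. It identifies the winner of every generic $2\times2$ game at small selection. For finite-range kernels it also proves a conjecture of Cox and Perkins on the Lotka–Volterra model, and shows that the coexistence region of Cox, Merle and Perkins is asymptotically sharp. On $\mathbb Z$ we find the exact phase boundary at every selection strength.

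## 1. Introduction

Let $G$ be a connected simple $k$-regular graph, finite or infinite, with $k\ge2$. Let $P$ be the operator that averages over neighbours. A configuration $\xi$ gives each site $x$ a type $\xi_x\in\{0,1\}$. Given positive payoffs $a_{ij}$, the fitness of $x$ is
$$f_x=\frac1k\sum_{y\sim x}a_{\xi_x\xi_y}.$$
In the *death-birth process*, each site at rate one copies a neighbour chosen with probability proportional to fitness.

In the *donation game*, type 1 cooperates, type 0 defects, and
$$f=1+bP\xi-c\,\xi .$$
The usual selection parameter has been absorbed into $b$ and $c$. This leaves $b/c$ unchanged, and $b+c$ measures the strength of selection.

### 1.1 Previous results

The rule $b/c>k$ was derived by pair approximation in [OHLN]. The best rigorous results I know of are the following.

- **Finite graphs.** The derivative of the fixation probability at zero selection is known [TDW, Ch13, A]. This gives the rule for selection strengths that depend on the graph. There are also scaling limits in which selection vanishes as the population grows [Ch17, CD]. The cycle is exactly solvable [ON]. Sample and Allen [SA] note that it is unclear whether general graphs are tractable when the population size tends to infinity first.
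- **$\mathbb Z^d$ with $d\ge3$.** Cox, Durrett and Perkins [CDP] proved the rule for fixed, sufficiently small selection. Durrett [D] treated general games. The method needs the nontrivial voter model equilibria, which do not exist for $d\le2$.
- **$\mathbb Z^2$.** There are survival, coexistence and complete convergence theorems for perturbations of the voter model [CP08, CMP, CP23]. The matching extinction statement for the Lotka–Volterra model is conjectured in [CP08].
- **Strong selection.** Evilsizor and Lanchier [EL] proved that cooperators can win the prisoner's dilemma on $\mathbb Z$ with nearest-neighbour interactions. Their condition is sharp in part of the parameter space.

### 1.2 Regular graphs

Type $i$ **takes over** an infinite graph if the following holds from every configuration containing an $i$. With positive probability type $i$ never disappears, and almost surely on that event every site has type $i$ at all large times. If there are initially infinitely many $i$'s, this event has probability one.

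Type $i$ **wins** if all of the following hold.

- **(W1)** For some $\theta>0$, from any configuration with $n<\infty$ sites of type $i$, the probability that type $i$ ever disappears is at most $e^{-\theta n}$.
- **(W2)** If $G$ is infinite, every finite population of the other type dies out almost surely.
- **(W3)** If $G$ is infinite and has subexponential growth, meaning $\sup_x|B(x,n)|=e^{o(n)}$, then type $i$ takes over.
- **(W4)** If $G$ is an infinite Cayley graph, such as a regular tree, and the initial types are i.i.d. and nondegenerate, then almost surely every site has type $i$ at all large times.

**Theorem 1.** There are absolute constants $C$ and $\omega_0>0$ such that the following holds for every $k\ge2$, every connected $k$-regular graph, and all $0\le b<2$ and $0\le c\le\frac12$. Put $\omega=b+c$.

**(a)** If $b>kc\,\big(1+\frac{Cb}{2-b}\big)$, cooperators win.

**(b)** If $\omega\le\omega_0$ and $b<kc\,(1-C\omega)$, defectors win.

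In both cases the conclusion holds for all payoff matrices in a neighbourhood of the given one. This neighbourhood and $\theta$ depend only on $k,b,c$.

**(c)** Suppose $\omega\le\omega_0$ and $G$ has $N<\infty$ sites. Let $\rho$ be the probability that cooperators fixate from a given configuration with $n$ cooperators, where $0<n<N$. Put
$$s=\frac bk-c,\qquad \kappa=C\omega\Big(\frac bk+c\Big),\qquad \Omega(t)=\frac{\int_0^ne^{-ty}\,dy}{\int_n^Ne^{-ty}\,dy}.$$
Then
$$(1-C\omega)\,\Omega(s-\kappa)\le\frac{\rho}{1-\rho}\le(1+C\omega)\,\Omega(s+\kappa).$$

Part (c) is Kimura's formula $\rho\approx(1-e^{-sn})/(1-e^{-sN})$, with errors uniform over graphs and initial configurations. Under (a), a single cooperator fixates with probability at least $1-e^{-\theta}$, whatever the value of $N$. A single defector fixates with probability at most $e^{-\theta(N-1)}$.

Part (a) also covers strong selection. Take $c=0$, and note that multiplying all payoffs by a constant does not change the process. It follows that if $1<a_{01}/a_{10}<3$, cooperators win for all $(a_{11},a_{00})$ near $(a_{01},a_{10})$. This includes a nonempty open part of the prisoner's dilemma region $a_{10}<a_{00}<a_{11}<a_{01}$. So the phenomenon found on $\mathbb Z$ in [EL] occurs in every dimension and for every interaction range.

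### 1.3 The plane

Let $p$ be a symmetric, irreducible, finitely supported probability on $\mathbb Z^2$, with $p(0)=0$ and covariance $\sigma^2I$. Here $P$ denotes convolution with $p$. The voter model flips $x$ at rate $D_x=|(P\xi)_x-\xi_x|$.

Fix a finite set $\Lambda=-\Lambda$ containing $0$ and the support of $p$. Let $g:\{0,1\}^\Lambda\to[-1,1]$ vanish on both constant configurations and be invariant under the reflection $x\mapsto-x$. Write $g_x$ for its translate to $x$. We consider the flip rates
$$r_x=D_x+\varepsilon(1-2\xi_x)g_x,\tag{1}$$
which are assumed nonnegative. No monotonicity is assumed.

Start rate-one coalescing $p$-walks $B^i_t$ from the points $i\in\Lambda$, and let $\pi_t$ be the partition of $\Lambda$ they induce. We use the following result of [CMP] and [CP23, §§1.3, 2]. For each partition $\pi$ with $|\pi|=n\ge2$ blocks, there is a finite limit
$$K_\pi=\lim_{t\to\infty}(\log t)^{n(n-1)/2}\,\mathbb P(\pi_t=\pi).\tag{2}$$
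Let $g^\pm(\xi)=\frac12\big(g(\xi)\pm g(1-\xi)\big)$ be the even and odd parts of $g$. Set $g^\pm[\pi]=\sum_{A\in\pi}g^\pm(1_A)$ and
$$\Theta_2=\sum_{|\pi|=2}K_\pi\, g^+[\pi],\qquad \Theta_3=\sum_{|\pi|=3}K_\pi\, g^-[\pi].$$

**Theorem 2.** For each $\eta>0$ there is $\varepsilon_0=\varepsilon_0(\eta,p,\Lambda)>0$ such that type 1 wins whenever $0<\varepsilon<\varepsilon_0$ and
$$\Theta_2\ \ge\ \frac{|\Theta_3|+\eta}{\log^2(1/\varepsilon)} .$$
If $-\Theta_2$ satisfies this inequality, type 0 wins.

Since $\varepsilon_0$ does not depend on $g$, the function $g$ may vary with $\varepsilon$.

**Corollary 3.** Let $p$ be uniform on $k$ points, and let $a_{ij}=1+w\Pi_{ij}$ with $|\Pi_{ij}|\le1$. There is $C=C(p)$ such that, for small $w>0$, type 1 wins the death-birth process on $\mathbb Z^2$ if
$$(k+1)(\Pi_{11}-\Pi_{00})+(k-1)(\Pi_{10}-\Pi_{01})\ \ge\ \frac{C}{\log^2(1/w)}.$$
The same holds with the types exchanged.

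The left side is the weak-selection criterion of Tarnita et al. [T]. For $d\ge3$, an open set of games shows coexistence at small selection [D]. In the plane, every game off one hyperplane has a winner.

The Lotka–Volterra model of [NP] has flip rates
$$D+(\alpha_0-1)(1-\xi)(P\xi)^2+(\alpha_1-1)\,\xi\,(1-P\xi)^2.$$
With $Y,Y'$ independent of law $p$, put
$$\gamma=\lim_{t\to\infty}(\log t)\,\mathbb P(B^Y_t=B^{Y'}_t\ne B^0_t),\qquad K=\lim_{t\to\infty}(\log t)^3\,\mathbb P(B^0_t,B^Y_t,B^{Y'}_t\text{ distinct}).$$

**Corollary 4.** Let $\eta>0$, and let $\varepsilon=\max_i|1-\alpha_i|$ be positive and sufficiently small. Then type 1 wins if
$$\alpha_0-\alpha_1\ \ge\ (1+\eta)\,\frac K\gamma\,\frac{\varepsilon}{\log^2(1/\varepsilon)} .$$
The same holds with the types exchanged. Consequently there is a continuous curve, tangent to the diagonal at $(1,1)$, above which a single 1 dies out almost surely for $\alpha_0$ near 1.

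The last statement is the conjecture of [CP08, §1], for finite-range $p$. Cox, Merle and Perkins [CMP] proved coexistence for $\alpha_0,\alpha_1<1$ near 1 when $|\alpha_0-\alpha_1|\le(1-\eta)(K/\gamma)\,\varepsilon/\log^2(1/\varepsilon)$. Their region is therefore asymptotically sharp, including its constant, and the coefficient of $|\Theta_3|$ in Theorem 2 cannot be lowered.

### 1.4 The line

**Theorem 5.** On $\mathbb Z$ with nearest-neighbour interactions and arbitrary positive payoffs, type 1 takes over if $a_{11}(a_{11}+a_{10})>a_{00}(a_{00}+a_{01})$. Type 0 takes over if the reverse strict inequality holds.

This is the criterion known for a single block on a long cycle [ON]. It closes the gap left by [EL, Theorem 4].

### 1.5 Method and scope

We add a local correction to the number of 1's so that its drift is bounded below by a positive multiple of the number of disagreeing edges, in *every* configuration. Correctors are a standard device in homogenization and in nongradient hydrodynamics. The use of an energy to bound the number of flips is borrowed from majority and zero-temperature dynamics [GH, NNS]. Running the voter dual for a time slightly shorter than $1/\varepsilon$ follows [CP08, CMP].

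I do not treat $b\ge2$ on general graphs, the exact strong-selection threshold for $d\ge2$, or the inside of the logarithmic window in Theorem 2.

## 2. Lyapunov fields

In this section $G$ is connected and has bounded degree. The kernel $p(x,y)$ of $P$ is symmetric and stochastic, vanishes off the edges, and is bounded below on them. Put $D=|P\xi-\xi|$. We write $\mathbf 0,\mathbf 1$ for the constant configurations and $\xi^x$ for $\xi$ flipped at $x$.

A **field** is a uniformly bounded family of functions $g=(g_x(\xi))_x$ with two properties:

- for some $R$, each $g_x$ depends only on $\xi$ in the ball $B(x,R)$;
- the values $g_x(\mathbf 0)$ and $g_x(\mathbf 1)$ do not depend on $x$.

A field is **pinned** if both of these values are zero. Since balls are connected, a pinned field satisfies
$$|g_x|\le C\sum_{z\in B(x,R)}D_z.\tag{3}$$

A field is **null** if $g_x=\sum_yJ_{xy}$ for uniformly bounded *currents* $J_{xy}(\xi)=-J_{yx}(\xi)$ that vanish at $\mathbf 0$ and $\mathbf 1$. We require that, for some $R$, the current $J_{xy}$ depends only on $\xi$ in $B(x,R)$ and is zero for $y\notin B(x,R)$.

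Write $g\equiv g'$ if $g-g'$ is null. Write $g\succeq g'$ if $g-g'$ is pointwise at least some null field. These relations may be added and multiplied by positive constants. On Cayley graphs, all fields and currents used in this paper are translation invariant, and we take this as part of the definitions.

The flip rates $r$ will always form a pinned field with $r\ge c_0D$ and $r\preceq C_0D$, for constants $c_0,C_0>0$. Let $L$ be the generator and $\xi(t)$ the process; see [L] for the construction. For a field $h$, put
$$(\partial h)_x=\sum_y\big(h_y(\xi^x)-h_y(\xi)\big).$$
We use three rules.

**(N1)** *For any fields, $g\,Pg'\equiv g'\,Pg$. In particular $Pg\equiv g$.* Take $J_{xy}=p(x,y)(g_xg'_y-g'_xg_y)$.

**(N2)** *For any field, $Lh\equiv r\,\partial h$.* Take $J_{xy}=r_y\big(h_x(\xi^y)-h_x(\xi)\big)-r_x\big(h_y(\xi^x)-h_y(\xi)\big)$.

**(N3)** *On $\mathbb Z^d$, $g_{\cdot+z}\equiv g$ for pinned $g$, and $\xi_{\cdot+z}+\xi_{\cdot-z}\equiv2\xi$.* Take $J_{xy}=g_y1_{y=x+z}-g_x1_{x=y+z}$ and $J_{xy}=(\xi_y-\xi_x)1_{y-x=\pm z}$, respectively.

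**Proposition 6.** Let $h$ be a field with $h(\mathbf 0)=0<h(\mathbf 1)$ and $Lh\succeq\delta D$ for some $\delta>0$.

(i) If $G$ is infinite and has subexponential growth, type 1 takes over.

(ii) If $m\le(1-2\xi)\,\partial h\le M$ for constants $m,M>0$, then type 1 wins. The constant $\theta$ depends only on $\delta,m,M,C_0$.

*Proof of (i).* Normalize $h(\mathbf 1)=1$. Fix a site $o$ and put $\varphi_x=e^{-\eta\operatorname{dist}(o,x)}$ with $0<\eta\le1$. This function is summable. The bound (3) applies to currents too, so
$$\Big|\sum_{x,y}\varphi_xJ_{xy}\Big|=\frac12\Big|\sum_{x,y}(\varphi_x-\varphi_y)J_{xy}\Big|\le C\eta\sum_x\varphi_xD_x,$$
with $C$ independent of $\eta$ and $o$. Fix $\eta$ small. Then the bounded function $H_\varphi=\sum_x\varphi_xh_x$, which lies in the domain of $L$, satisfies
$$LH_\varphi\ge\frac\delta2\sum_x\varphi_xD_x .$$
Hence $\mathbb E\int_0^\infty D_x(\xi(t))\,dt<\infty$ for every $x$ and every initial state. By (3) applied to $r$, each site flips finitely often. The limit $\xi(\infty)$ has no disagreeing edge, so it is $\mathbf 0$ or $\mathbf 1$.

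Since $H_\varphi(\xi(t))$ is a bounded submartingale,
$$\mathbb P_\xi\big(\xi(\infty)=\mathbf 1\big)\ge H_\varphi(\xi)\Big/\sum_x\varphi_x .$$
By the growth assumption, there is $n$, independent of $o$, such that the right side is at least $\frac12$ whenever $\xi=1$ on $B(o,n)$.

Now let $\xi\ne\mathbf 0$ and choose $o$ with $\xi_o=1$. All flip rates are bounded above, and a 0 adjacent to a 1 flips at a rate bounded below. So, with probability bounded below uniformly in $\xi$ and $o$, the following happens during $[0,1]$: no 1 in $B(o,n)$ flips, and the 0's in that ball flip in order of distance from $o$. Therefore
$$\inf_{\xi\neq\mathbf 0}\mathbb P_\xi\big(\xi(\infty)=\mathbf 1\big)>0.$$
By the Markov property and Lévy's zero-one law, $\xi(\infty)=\mathbf 1$ almost surely on the event that $\xi(t)\ne\mathbf 0$ for all $t$.

*Proof of (ii).* Property (W3) is part (i).

On configurations with finitely many 1's, or finitely many 0's, every null field sums to zero. The process is then a nonexplosive Markov chain, because its total rate is at most linear in that finite number.

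For (W1), put $H=\sum_xh_x$. Then $H\ge m\sum_x\xi_x$, the jumps of $H$ have size at most $M$, and $LH\ge(\delta/C_0)\sum_xr_x$. For small $t>0$,
$$Le^{-tH}\le e^{-tH}\big(-t\delta/C_0+t^2M^2\big)\sum_xr_x\le0 .$$
Optional stopping gives (W1) with $\theta=tm$.

For (W2), the function $\sum_x(h(\mathbf 1)-h_x)$ is nonnegative. Its drift is at most a negative constant until $\mathbf 1$ is reached. So the hitting time of $\mathbf 1$ has finite mean.

For (W4), let $o$ be the identity element. Under an invariant law, $\mathbb EJ_{o,y}=-\mathbb EJ_{o,y^{-1}}$, so null fields have mean zero. Thus $\frac d{dt}\mathbb Eh_o\ge\delta\,\mathbb ED_o$. As in (i), the limit $\xi(\infty)$ exists and is constant, and
$$h(\mathbf 1)\,\mathbb P\big(\xi(\infty)=\mathbf 1\big)\ge\mathbb Eh_o(\xi(0)).$$
Under product measure of density $\alpha$, Russo's formula and invariance give $\frac d{d\alpha}\mathbb Eh_o=\mathbb E[(1-2\xi_o)(\partial h)_o]\ge m$. So the event $\{\xi(\infty)=\mathbf 1\}$ has positive probability. It is a translation-invariant event of the i.i.d. initial types and clocks, so its probability is one. ∎

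## 3. Proof of Theorem 1

In this section all constants are absolute, and $O(\cdot)$ denotes a pointwise bound. Define the fields
$$u=P\xi,\qquad v=Pu,\qquad q=\frac{P(f\xi)}{Pf},\qquad \mu=q-\xi .$$
The flip rate is $r=|\mu|$, and $(1-2\xi)r=\mu$. Since $1-c\le f\le1+b$,
$$\frac{1-c}{1+b}\,D\le r\le\frac{1+b}{1-c}\,D .\tag{4}$$

We also use
$$\chi=P(\xi u)-uv,\qquad e_x=\sum_yp(x,y)(u_y-u_x)^2 .$$
Here $\chi_x$ is the covariance of $\xi$ and $u$ over the neighbours of $x$, and $e=(u-v)^2+\big(P(u^2)-v^2\big)$. The variance of $\xi$ over the neighbours is at most $\frac14$. By Cauchy–Schwarz, $(u-v)^2+4\chi^2\le e$, and so
$$\chi^2\le e/4,\qquad |(u-v)\chi|\le e/4 .\tag{5}$$

We have $|\chi|\le D$, because $\chi_x=\sum_yp(x,y)(\xi_y-\xi_x)(u_y-v_x)$. Also $u(1-u)\le D$. Hence
$$q-u=\frac{b\chi-cu(1-u)}{1+bv-cu}=\frac{b\chi}{1+bv}+O(cD).\tag{6}$$

The proof combines two fields:
$$h^{(1)}=\xi+\frac b2\,\xi u,\qquad h^{(2)}=\xi+\frac{b-c}2\,\xi u+\frac b2\,u^2+\frac{b^2}4\Big(\xi u^2+\frac{u^3}3\Big).$$
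The second has the predicted drift up to an error of order $b^2e$. The first has positive drift of order $be$, and is used to absorb that error.

**Lemma 7.** $\;Lh^{(1)}\succeq\frac14b(2-b)\,e-CcD$.

*Proof.* Flipping $x$ changes $u_y$ by $(1-2\xi_x)/k$ at each neighbour $y$, and leaves $u_x$ unchanged. So $\partial h^{(1)}=(1-2\xi)(1+bu)$. By (N2) and (4),
$$Lh^{(1)}\equiv(1+bu)\mu=f\mu+O(cD).$$
By (N1), $f\xi\equiv P(f\xi)=q\,Pf$. Therefore
$$f\mu\equiv(f-Pf)\,q=b(u-v)q+O(cD).$$
Again by (N1), $e=P(u^2)-2uv+u^2\equiv2u(u-v)$. Using (6),
$$b(u-v)q\equiv\frac b2\,e+\frac{b^2(u-v)\chi}{1+bv}+O(cD).$$
The middle term is at least $-b^2e/4$ by (5). ∎

**Lemma 8.** There is a field $I$ with $\frac b{2k}\le I\le\frac{b(1+b)}{2k}$ such that
$$Lh^{(2)}\equiv rI-\frac c2D+O(c\omega D)+O(b^2e).$$

*Proof.* Expanding the effect of a flip gives $\partial h^{(2)}=(1-2\xi)Z+I$, where
$$Z=1+(b-c)u+bv+\frac{b^2}4\big(u^2+2P(\xi u)+P(u^2)\big),$$
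$$I_x=\frac b{2k}+\frac{b^2}{4k^2}\sum_{y\sim x}\Big(\xi_y+u_y+\frac{1-2\xi_x}{3k}\Big).$$
The number $u_y+(1-2\xi_x)/(3k)$ lies between the old and new values of $u_y$. So each summand lies in $[0,2]$, which gives the bounds on $I$.

By (N2), $Lh^{(2)}\equiv\mu Z+rI$. Since $u^2+2P(\xi u)+P(u^2)=4uv+2\chi+e$, we can write
$$Z=f\,Pf+c\,\xi+\frac{b^2}4(e+2\chi)+O(c\omega).$$
We multiply each term by $\mu$.

First, $\mu f\,Pf=f\,P(f\xi)-f\xi\,Pf\equiv0$ by (N1).

Second, (4) gives $\mu\xi=-\xi(1-u)+O(\omega D)$. Moreover $2\xi(1-u)=D+(\xi-u)\equiv D$. So $c\mu\xi\equiv-\frac c2D+O(c\omega D)$.

Third, $\mu e=O(e)$ and $\mu\cdot O(c\omega)=O(c\omega D)$.

It remains to treat $\mu\chi=(q-u)\chi-\zeta\chi$, where $\zeta=\xi-u$. By (5) and (6), $(q-u)\chi=O(e)+O(cD)$. From $\chi_x=\sum_yp(x,y)(u_y-u_x)(\xi_y-u_x)$ we get
$$\zeta_x\chi_x=\sum_yp(x,y)\,\zeta_x\zeta_y\,(u_y-u_x)+\zeta_xe_x .$$
The summand is an antisymmetric current, so $\zeta\chi\equiv\zeta e=O(e)$. Adding the terms proves the lemma. ∎

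Put $h^\pm=h^{(2)}\pm\frac{C_1b}{2-b}\,h^{(1)}$, with $C_1$ large enough that Lemma 7 absorbs the error $O(b^2e)$. By (4),
$$Lh^+\succeq\frac12\Big[\frac{b(1-c)}{k(1+b)}-c-\frac{C_2\,c\,\omega}{2-b}\Big]D,\qquad Lh^-\preceq\frac12\Big[\frac{b(1+b)^2}{k(1-c)}-c+\frac{C_2\,c\,\omega}{2-b}\Big]D.\tag{7}$$

**Part (a).** The hypothesis gives $c\le b$, so $\omega\le2b$. If $C$ is large, it also makes the first bracket in (7) positive. The field $h^+-\xi$ is a polynomial in the coordinates of $\xi$ with nonnegative coefficients. Hence $1\le(1-2\xi)\partial h^+\le M(b)$, and Proposition 6 applies.

**Part (b).** Put $\beta=b/k+c$. For $\omega\le\omega_0$, both brackets in (7) equal $s+O(\omega\beta)$, and
$$(1-2\xi)\,\partial h^\pm=1+O(\omega),\qquad h^\pm(\mathbf 1)=1+O(\omega).\tag{8}$$
If $C$ is large, the hypothesis makes the second bracket negative. Apply Proposition 6 to $h^-(\mathbf 1)-h^-$ with the types exchanged.

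**Nearby payoffs.** Changing each payoff by at most a small $\epsilon$ changes $r$ by $O(\epsilon D)$. Keep the same fields $h^\pm$. By (N2), their drifts change by at most $C(b)\,\epsilon D$ modulo null fields. So both arguments persist for $\epsilon$ small in terms of $k,b,c$.

**Part (c).** Let $H^\pm=\sum_xh^\pm_x$ and $\psi_t(y)=\int_0^ye^{-tz}\,dz$. For $|t|\le2\beta$, Taylor's formula with (4) and (8) gives
$$L\psi_t(H^\pm)=e^{-tH^\pm}\Big[LH^\pm-\frac t2\big(1+O(\omega)\big)\sum_xD_x\Big].$$
Take $t=s-C_3\omega\beta$ with $C_3$ large, and decrease $\omega_0$ so that $C_3\omega_0\le1$. By (7), $\psi_t(H^+)$ is a submartingale. The chain is absorbed almost surely, so
$$\rho\ge\psi_t\big(H^+(\xi)\big)\big/\psi_t\big(H^+(\mathbf 1)\big).$$

Go from $\mathbf 0$ to $\mathbf 1$ through $\xi$ by adding 1's one at a time. Let $z:[0,N]\to\mathbb R$ interpolate the successive values of $H^+$ linearly. By (8), $z'=1+O(\omega)$, and so $tz'\ge s-\kappa$ if $C$ is large. Therefore
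$$\frac\rho{1-\rho}\ge\frac{\int_0^ne^{t(z(n)-z(y))}z'(y)\,dy}{\int_n^Ne^{-t(z(y)-z(n))}z'(y)\,dy}\ge(1-C\omega)\,\Omega(s-\kappa).$$
For $t=s+C_3\omega\beta$, the process $\psi_t(H^-)$ is a supermartingale. The same argument gives the upper bound. ∎

## 4. The plane

Constants now depend only on $p$ and $\Lambda$. We identify a local function $U$ with the field of its translates. Put
$$\|U\|_*=\sum_z\sup_\xi|U(\xi^z)-U(\xi)|,$$
so that $|\partial U|\le\|U\|_*$. Let $L_0$ be the generator of the voter model.

The potential kernel of $p$ is
$$\mathfrak a(z)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\frac{1-\cos(z\cdot t)}{1-\hat p(t)}\,dt .$$
It is nonnegative and has the standard properties (see [S, §12] and [CP08, §2])
$$\mathfrak a(0)=0,\qquad P\mathfrak a-\mathfrak a=1_{\{0\}},\qquad \mathfrak a(z)\sim\frac{\log|z|}{\pi\sigma^2}\quad(|z|\to\infty).\tag{9}$$

Let $\Delta_{y,z}=1\{\xi_y\ne\xi_z\}$. A **pair form** is a finite sum $\Gamma=\sum w_{yz}\Delta_{y,z}$ over unordered pairs of distinct sites. These functions are linearly independent. So we may define the **mass** of $\Gamma$ as $\sum|w_{yz}|$, and its **value** as
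$$\operatorname{val}\Gamma=\sum w_{yz}\,\mathfrak a(y-z).$$

### 4.1 Correcting a pair form

**Lemma 9.** Let $R\ge2$. Let $\Gamma$ be a pair form of mass at most 1 whose pairs are at distance at most $R$. There is a pinned local function $W$ such that
$$\|W\|_*\le CR^2\log^2R,\qquad \Gamma+L_0W\succeq(\operatorname{val}\Gamma-C/R)\,D .$$

*Proof.* By (N3) and linearity, it suffices to treat $\Gamma=\pm\Delta_{0,z}$ with $|z|\le R$.

For finitely supported $\psi$, write $\Delta[\psi]=\sum_x\psi(x)\Delta_{0,x}$, with $\Delta_{0,0}=0$. Then $D=\Delta[p]$. Joining $0$ to $x$ by at most $C|x|$ steps of $p$ shows that
$$0\le\Delta_{0,x}\preceq C|x|\,D.\tag{10}$$
For $x\ne0$, rule (N3) gives $L_0\Delta_{0,x}\equiv2\sum_yp(y)(\Delta_{0,x+y}-\Delta_{0,x})$. For $x=0$, the left side is $0$ and the right side is $2D$. Hence
$$L_0\Delta[\psi]\equiv2\Delta[P\psi-\psi]-2\psi(0)D.\tag{11}$$

Let $Q=(\mathrm{Id}+P)/2$ and $n=\lceil R^8\rceil$. Put
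$$\nu_0=\tfrac12\big(1_{\{z\}}+1_{\{-z\}}\big)-1_{\{0\}},\qquad\nu_j=Q^j\nu_0,\qquad\psi=\tfrac14\sum_{j<n}\nu_j .$$
Then $2(P\psi-\psi)=\nu_n-\nu_0$ and $\Delta[\nu_0]\equiv\Delta_{0,z}$. By (11),
$$\Delta_{0,z}+L_0\Delta[\psi]\equiv\Delta[\nu_n]-2\psi(0)D.\tag{12}$$

On $[-\pi,\pi]^2$ we have $\hat\nu_0(t)=\cos(z\cdot t)-1$ and $0\le\hat Q(t)\le e^{-|t|^2/C}$. Fourier inversion gives
$$\|\nu_j\|_\infty\le CR^2/j^2\quad(j\ge1),\qquad -\tfrac12\sum_{j\ge0}\nu_j(0)=\mathfrak a(z).$$
In particular $-2\psi(0)=\mathfrak a(z)+O(R^2/n)$.

For $j\le n$, the function $\nu_j$ is supported in $|x|\le Cn$. By Hoeffding's inequality, $|\nu_j|$ has total mass at most $n^{-2}$ outside $|x|\le R+C\sqrt{j\log n}$. It follows that
$$\sum_x|x|\,|\nu_n(x)|\le CR^2n^{-2}(n\log n)^{3/2}+C/n\le C/R .$$
By (10), $\pm\Delta[\nu_n]\succeq-(C/R)D$.

The same estimates give $\|\nu_j\|_1\le CR^2(\log n)/j$ for $R^2\le j\le n$. For all $j$ we have $\|\nu_j\|_1\le2$. So $\|\Delta[\psi]\|_*\le2\|\psi\|_1\le CR^2\log^2R$. By (12), the function $W=\pm\Delta[\psi]$ has the required properties. ∎

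### 4.2 Proof of Theorem 2

For small $\varepsilon$, the rates (1) satisfy $r\ge D/2$. By (3) and (N3) we have $|g|\preceq CD$, and hence $r\preceq CD$. So Section 2 applies. Put
$$\ell=\log(1/\varepsilon),\qquad T=\varepsilon^{-1}\ell^{-7},\qquad R=\ell\sqrt T .$$
All estimates below are for $\varepsilon\to0$, uniformly in $g$. By (9),
$$\mathfrak a(z)\le(1+o(1))\,\frac{\ell}{2\pi\sigma^2}\quad\text{for }|z|\le R,\tag{13}$$
with asymptotic equality when $\sqrt T/\ell\le|z|\le R$.

Let $S$ be the minimum of $T$ and the first time that some $|B^i_t|$ exceeds $R/3$. Up to time $S$, all walks are within distance $R$ of each other. Also $\mathbb P(S<T)\le Ce^{-\ell^2/C}$. Let $\tau$ be the first time that $|\pi_t|\le3$. By (2), $\tau$ is finite almost surely, and
$$\mathbb P(\tau>S)=O(\ell^{-6}).\tag{14}$$

**Step 1: the first corrector.** Define
$$F_t(\xi)=g\big((\xi_{B^i_t})_{i\in\Lambda}\big),\qquad U=\mathbb E\int_0^SF_t\,dt .$$
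The function $U$ is local and pinned, and $\|U\|_*\le2|\Lambda|T$. Replacing $\xi_x$ by $\xi_y$ has the same effect on $F_t(\xi)$ as moving all walks at $x$ to $y$. Dynkin's formula for the walks therefore gives
$$g+L_0U=\mathbb EF_S.\tag{15}$$
We bound the right side below by a pair form, modulo null fields.

On $\{\tau>S\}$, use $F_S\ge-\sum_{i,j}\Delta_{B^i_S,B^j_S}$. By (13) and (14), this contributes a pair form of bounded mass and value $O(\ell^{-5})$. On $\{\tau\le S\}$, we treat the even and odd parts of $F_S$ separately.

**Step 2: the even part.** An even pinned function of at most three sites is a pair form. Indeed, on three sites both spaces have dimension three. So for $t\ge\tau$,
$$F^+_t=\sum_{i,j}w_{ij}\,\Delta_{B^i_t,B^j_t},$$
with bounded coefficients determined by $\pi_\tau$. Its value is
$$V_t=\sum_{i,j}w_{ij}M^{ij}_t,\qquad M^{ij}_t=\mathfrak a(B^i_t-B^j_t).$$

The difference of two coalescing walks is absorbed at $0$. So by (9), each $M^{ij}$ is a nonnegative martingale. In particular
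$$\Theta:=\mathbb EV_\tau$$
is finite and is a linear function of $g$. Optional stopping, (13) and (14) give
$$\mathbb E[M^{ij}_\tau;\tau>S]\le\mathbb E[M^{ij}_S;\tau>S]=O(\ell^{-5}).$$
Thus $\mathbb E[F_S^+;\tau\le S]$ is a pair form of bounded mass, with value
$$\mathbb E[V_S;\tau\le S]=\mathbb E[V_\tau;\tau\le S]=\Theta+O(\ell^{-5}).\tag{16}$$

To identify $\Theta$, fix $g$ and let $\varepsilon\to0$ in (16). The events $\{S<T\}$ and $\{|\pi_T|=3\}$ contribute $O(\ell^{-2})$. The event $\{|\pi_T|=1,\ S=T\}$ contributes zero. If $\pi_T=\pi$ has two blocks, located at $y$ and $z$, then
$$V_T=\tfrac12\,g^+[\pi]\,\mathfrak a(y-z).$$
By the local limit theorem, two walks are uncoalesced and within distance $\sqrt T/\ell$ at time $T$ with probability $O(\ell^{-2})$. This event contributes $O(1/\ell)$. Now (2) and the equality case of (13) give
$$\Theta=\frac{\Theta_2}{4\pi\sigma^2}.\tag{17}$$

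We record one more consequence. Suppose $g^+$ is itself a pair form. Then $\operatorname{val}F^+_t$ is a martingale from time zero. By (13), (14) and (16), $\operatorname{val}g^+=\Theta+O(\ell^{-5})$. Letting $\varepsilon\to0$ gives
$$\Theta=\operatorname{val}g^+\quad\text{whenever }g^+\text{ is a pair form.}\tag{18}$$

**Step 3: the odd part.** Let $\mathbf y=(y_1,y_2,y_3)$ be distinct sites. Define $\Xi_{\mathbf y}$ to be $1$ if exactly one of them has type 1, $-1$ if exactly two do, and $0$ otherwise. Then
$$|\Xi_{\mathbf y}|=\tfrac12\big(\Delta_{y_1,y_2}+\Delta_{y_1,y_3}+\Delta_{y_2,y_3}\big).\tag{19}$$
If $\pi_S=\pi$ has blocks $A_1,A_2,A_3$ located at $\mathbf y$, then
$$F^-_S=\tfrac13g^-[\pi]\,\Xi_{\mathbf y}+\sum_{j=1}^3\Big(g^-(1_{A_j})-\tfrac13g^-[\pi]\Big)\xi_{y_j}.$$
To see this, note that both sides are odd and pinned, and that they agree when exactly one of the three sites has type 1.

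The last sum is a linear form whose coefficients add up to zero. If $|\pi_S|\le2$, then $F_S^-$ is itself such a form. By the reflection symmetry of $g$ and $p$, the expectation of these linear forms is reflection invariant. It is therefore null by (N3). Hence
$$\mathbb E[F^-_S;\tau\le S]\equiv\frac13\sum_{\mathbf y}m(\mathbf y)\,\Xi_{\mathbf y},\qquad m=\sum_{|\pi|=3}g^-[\pi]\,m_\pi .\tag{20}$$
Here $m_\pi(\mathbf y)$ is the probability that $\pi_S=\pi$ and that the blocks, in a fixed order, are located at $\mathbf y$.

Let $p_T$ be the law at time $T$ of one walk started at $0$. We claim that
$$\big\|m_\pi-K_\pi\ell^{-3}\,p_T^{\otimes3}\big\|_1=o(\ell^{-3}).\tag{21}$$
In proving this we may replace $S$ by $T$. Put $T'=T/\ell^4$. On $\{\pi_{T'}=\pi\}$, let the three blocks move independently during $[T',T]$. Let $m'_\pi$ be the resulting subprobability law of their positions.

By (2), both $m_\pi$ and $m'_\pi$ have total mass $(K_\pi+o(1))\ell^{-3}$. Both dominate the measure contributed by the event $\{\pi_{T'}=\pi_T=\pi\}$. That event has probability at least
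$$\mathbb P(\pi_T=\pi)-\mathbb P(|\pi_{T'}|\ge4)=(K_\pi+o(1))\ell^{-3}.$$
So $\|m_\pi-m'_\pi\|_1=o(\ell^{-3})$.

At time $T'$, all walks are within $\sqrt T/\ell$ of the origin, except with probability at most $Ce^{-\ell^2/C}$. By the local limit theorem, $\|p_{T-T'}(\cdot-y)-p_T\|_1\to0$ uniformly for $|y|\le\sqrt T/\ell$. This proves (21).

It follows that $\|m\|_1\le(|\Theta_3|+o(1))\ell^{-3}$. By (19) and (13), the right side of the equivalence in (20) is bounded below by a pair form of bounded mass whose value is at least
$$-\frac13\cdot\frac32\cdot\frac{\ell}{2\pi\sigma^2}\cdot\frac{|\Theta_3|+o(1)}{\ell^3}=-\frac{|\Theta_3|+o(1)}{4\pi\sigma^2\ell^2}.$$

**Step 4: conclusion.** Steps 1–3 give $g+L_0U\succeq\Gamma$. Here $\Gamma$ is a pair form of bounded mass, its pairs are at distance at most $R$, and
$$\operatorname{val}\Gamma\ge\frac{\Theta_2-(|\Theta_3|+o(1))\ell^{-2}}{4\pi\sigma^2}\ge\frac{\eta}{8\pi\sigma^2\ell^2}.$$
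Take $W$ from Lemma 9, rescaled by the mass of $\Gamma$, and put
$$h=\xi+\varepsilon(U+W).$$
Then $\varepsilon\|U+W\|_*\le C\varepsilon R^2\ell^2=C\ell^{-3}$. By (N2),
$$(L-L_0)(U+W)\equiv\varepsilon(1-2\xi)\,g\,\partial(U+W)\ge-C\ell^{-3}|g|\succeq-C\ell^{-3}D .$$
Also $L\xi=P\xi-\xi+\varepsilon g\equiv\varepsilon g$. Therefore
$$Lh\succeq\varepsilon\Big(\frac{\eta}{8\pi\sigma^2\ell^2}-\frac CR-\frac C{\ell^3}\Big)D .$$
The coefficient is positive for small $\varepsilon$. Moreover $h(\mathbf 0)=0$, $h(\mathbf 1)=1$ and $(1-2\xi)\partial h=1+O(\ell^{-3})$. By Proposition 6, type 1 wins.

Exchanging the types replaces $(\Theta_2,\Theta_3)$ by $(-\Theta_2,\Theta_3)$. This gives the second statement. ∎

### 4.3 Proof of Corollary 3

Let $\Lambda$ be the ball of graph radius two about $0$. The death-birth rates have the form (1) with $\varepsilon=w$ and $g=(q-u)/w$, where $q,u$ are as in Section 3. We have $|g|\le1$ for $w\le\frac12$.

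Let $Y,Y',Z-Y$ be independent with law $p$. Then $g=g^0+O(w)$, where
$$g^0(\xi)=\mathbb E\big[(\xi_Y-\xi_{Y'})\,\Pi_{\xi_Y\xi_Z}\big].$$
Checking the possible values of the three types shows that the even part of $g^0$ is the pair form
$$\frac{\Pi_{11}-\Pi_{00}}4\,\mathbb E\big[\Delta_{Y,Y'}+\Delta_{Y',Z}-\Delta_{Y,Z}\big]+\frac{\Pi_{10}-\Pi_{01}}4\,\mathbb E\big[\Delta_{Y,Y'}-\Delta_{Y',Z}+\Delta_{Y,Z}\big].$$
The differences $Z-Y$, $Y-Y'$ and $Z-Y'$ consist of one, two and three steps, respectively. By (9), $P\mathfrak a(0)=P^2\mathfrak a(0)=1$ and $P^3\mathfrak a(0)=1+1/k$. So (17) and (18) give
$$\Theta_2=\frac{\pi\sigma^2}k\Big[(k+1)(\Pi_{11}-\Pi_{00})+(k-1)(\Pi_{10}-\Pi_{01})\Big]+O(w).$$
Since $\Theta_3=O(1)$, Theorem 2 applies. ∎

### 4.4 Proof of Corollary 4

Here
$$\varepsilon g=\mathbb E\big[(\alpha_0-1)(1-\xi_0)\xi_Y\xi_{Y'}-(\alpha_1-1)\,\xi_0(1-\xi_Y)(1-\xi_{Y'})\big].$$
Substituting the indicators of blocks gives
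$$\varepsilon g^+[\pi]=(\alpha_0-\alpha_1)\,\mathbb P(Y,Y'\text{ lie outside the block of }0)\qquad\text{if }|\pi|=2,$$
$$\varepsilon g^-[\pi]=\tfrac12(2-\alpha_0-\alpha_1)\,\mathbb P(0,Y,Y'\text{ lie in distinct blocks})\qquad\text{if }|\pi|=3.$$
Thus $\Theta_2=\gamma(\alpha_0-\alpha_1)/\varepsilon$ and $|\Theta_3|\le K$. The constants $\gamma$ and $K$ are positive [CMP], so Theorem 2 gives the first assertion.

For the last assertion, take the curve $\alpha_1=\alpha_0+2(K/\gamma)\,x/\log^2(1/x)$, where $x=|1-\alpha_0|$, extended continuously to $(1,1)$. Near $(1,1)$, type 0 wins above this curve. By (W2), finite sets of 1's die out there. The conclusion extends to all larger $\alpha_1$: starting from parameters with $\min_i\alpha_i\ge\frac12$, increasing $\alpha_1$ makes the process stochastically smaller [CDP, §1.3]. ∎

## 5. Proof of Theorem 5

Let $\iota_x=1\{\xi_x\ne\xi_{x+1}\}$, so that $\iota\equiv D$. For $j=1,2$, let $n^j_x$ indicate that $x$ is the left end of a maximal constant block of length exactly $j$.

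If both blocks at an interface have length at least three, its two sites produce 1's at net rate
$$\lambda=\frac{a_{11}+a_{10}}{a_{11}+a_{10}+2a_{00}}-\frac{a_{00}+a_{01}}{a_{00}+a_{01}+2a_{11}} .$$
This is the quantity $D_4$ of [EL]. It is positive exactly when $a_{11}(a_{11}+a_{10})>a_{00}(a_{00}+a_{01})$. By symmetry, it suffices to treat this case.

Only sites adjacent to an interface can flip. Divide the drift of each such site equally among its adjacent interfaces. By (N3),
$$L\xi\succeq\lambda\,\iota-C(n^1+n^2).$$

A block of length one flips at rate one, and this removes two interfaces. No other possible flip changes their number. So (N2) gives
$$L\iota\equiv-2n^1 .$$

If $n^2_x=1$, then $x+1$ flips at rate at least some $c_1>0$, and this makes $n^1_x=1$. If $n^1_x=1$, that value changes at rate at most three. Hence
$$Ln^1\ge c_1n^2-3n^1 .$$

Take $A=C/c_1$, $B=(C+3A)/2$ and $h=\xi+An^1-B\iota$. Then $h(\mathbf 0)=0$, $h(\mathbf 1)=1$ and $Lh\succeq\lambda D$. Proposition 6(i) completes the proof. ∎

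## References

- [A] B. Allen, G. Lippner, Y.-T. Chen, B. Fotouhi, N. Momeni, S.-T. Yau, M. A. Nowak. Evolutionary dynamics on any population structure. *Nature* 544 (2017).
- [Ch13] Y.-T. Chen. Sharp benefit-to-cost rules for the evolution of cooperation on regular graphs. *Ann. Appl. Probab.* 23 (2013).
- [Ch17] Y.-T. Chen. Wright–Fisher diffusions for evolutionary games with death-birth updating. arXiv:1702.08346.
- [CD] J. T. Cox, R. Durrett. Evolutionary games on the torus with weak selection. arXiv:1511.04713.
- [CDP] J. T. Cox, R. Durrett, E. A. Perkins. Voter model perturbations and reaction diffusion equations. *Astérisque* 349 (2013).
- [CMP] J. T. Cox, M. Merle, E. A. Perkins. Coexistence in a two-dimensional Lotka–Volterra model. *Electron. J. Probab.* 15 (2010), 1190–1266.
- [CP08] J. T. Cox, E. A. Perkins. Renormalization of the two-dimensional Lotka–Volterra model. *Ann. Appl. Probab.* 18 (2008), 747–812.
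- [CP23] J. T. Cox, E. A. Perkins. A complete convergence theorem for the q-voter model and other voter model perturbations in two dimensions. arXiv:2310.00812.
- [D] R. Durrett. Spatial evolutionary games with small selection coefficients. *Electron. J. Probab.* 19 (2014).
- [EL] S. Evilsizor, N. Lanchier. Evolutionary games on the lattice: death-birth updating process. arXiv:1506.07233.
- [GH] Y. Ginosar, R. Holzman. The majority action on infinite graphs: strings and puppets. *Discrete Math.* 215 (2000).
- [L] T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.
- [NNS] S. Nanda, C. M. Newman, D. L. Stein. Dynamics of Ising spin systems at zero temperature. In *On Dobrushin's Way*, AMS, 2000.
- [NP] C. Neuhauser, S. W. Pacala. An explicitly spatial version of the Lotka–Volterra model with interspecific competition. *Ann. Appl. Probab.* 9 (1999), 1226–1259.
- [OHLN] H. Ohtsuki, C. Hauert, E. Lieberman, M. A. Nowak. A simple rule for the evolution of cooperation on graphs and social networks. *Nature* 441 (2006).
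- [ON] H. Ohtsuki, M. A. Nowak. Evolutionary games on cycles. *Proc. R. Soc. B* 273 (2006).
- [SA] C. Sample, B. Allen. The limits of weak selection and large population size in evolutionary game theory. arXiv:1610.07081.
- [S] F. Spitzer. *Principles of Random Walk*, 2nd ed. Springer, 1976.
- [T] C. E. Tarnita, H. Ohtsuki, T. Antal, F. Fu, M. A. Nowak. Strategy selection in structured populations. *J. Theoret. Biol.* 259 (2009).
- [TDW] P. D. Taylor, T. Day, G. Wild. Evolution of cooperation in a finite homogeneous graph. *Nature* 447 (2007).
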